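\documentclass[onecolumn,notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\On}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\metnc}{\mathrm{MET}^{\mathcal{NC}}}
\newcommand{\metneg}{\mathrm{MET}^{<0}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{rmk}{Remark}

\title{\Large\bf Broken geodesics and bundles without conjugate points\\
in the Igusa stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

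\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bustamante, Farrell and Jiang: for a
closed manifold without conjugate points and with hyperbolic fundamental group,
the rational homotopy groups of the diffeomorphism group inject, in a stable
range, into those of the space of metrics without conjugate points. An explicit
family of functions on a manifold of broken geodesics takes the place of
Morlet's theorem, of the boundary at infinity, and of the $K$-theoretic
calculations of automorphism groups.
\end{abstract}

\section{Introduction}

Consider a closed connected Riemannian manifold $(M,g)$ without conjugate
points, and write $\metnc(M)$ for the space of all metrics on $M$ with this
property, in the smooth topology. The group $\Diff_0(M)$ of diffeomorphisms
homotopic to the identity acts on this space, and the orbit of $g$ defines a map
\[
\Phi^g:\Diff_0(M)\to\metnc(M),\qquad f\mapsto f_*g .
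\]
A class in $\pi_i\Diff_0(M)$ determines a smooth $M$-bundle over $S^{i+1}$. If
$\Phi^g$ kills the class, then the fibers of this bundle carry a continuous
family of metrics without conjugate points. The following result says that such
a family forces the class to have finite order.

\begin{theorem}[Bustamante--Farrell--Jiang \cite{BFJ17}]\label{main}
Suppose that the closed Riemannian $n$-manifold $(M,g)$ has no conjugate points
and that $\pi_1M$ is hyperbolic. If
$1<i<\min\{\frac{n-10}{2},\frac{n-8}{3}\}$, then
\[
\Phi^g_*:\pi_i(\Diff_0(M),\id)\otimes\Q\to\pi_i(\metnc(M),g)\otimes\Q
\]
is a monomorphism.
\end{theorem}

If $g$ is negatively curved, its orbit lies in the subspace $\metneg(M)$ of
negatively curved metrics. Hence, as in \cite{BFJ17}:

\begin{coro}
For negatively curved $g$ and $i$ as above, $\Phi^g_*$ embeds
$\pi_i\Diff_0(M)\otimes\Q$ in $\pi_i(\metneg(M),g)\otimes\Q$.
\end{coro}

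Our purpose is to prove Theorem \ref{main} more simply. We show that a bundle
$E\to S^{i+1}$ as above, once its class is replaced by a multiple, becomes
\textit{smoothly} trivial when multiplied by a disc $D^N$. The reason is that
$E\times D^N$ and the trivial bundle are sublevel sets of two explicit
functions, and one function can be deformed to the other while the critical
points stay in a compact set. A reflection argument with concordances then shows
that the class has finite order.

The proof in \cite{BFJ17} passes through the topological category. It uses
Morlet's comparison theorem, the Kister--Mazur theorem, fiberwise localization,
the boundary at infinity, and the rational homotopy groups of $\Diff_0(M)$, of
$\mathrm{Top}_0(M)$ and of $\Diff(D^{n-1},\partial)$. We use none of these. In
particular no higher algebraic $K$-theory enters, and the parity of $n$ plays no
role. The results we quote in Section \ref{background} are already needed to
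calculate those homotopy groups.

\begin{rmk}
The argument of \cite[Section 5]{BFJ17} inverts the extension of the exponential
map to the boundary at infinity. This requires distinct geodesic rays from a
point to have distinct endpoints. That is true in nonpositive curvature, but for
general metrics without conjugate points in dimension at least $3$, divergence
of rays is recorded as an open question in \cite[\S2.1]{CKW}. The proof below
does not depend on it.
\end{rmk}

\subsection*{Comments on other related work}
\begin{enumerate}
\item The passage between orbit maps and bundles with fiberwise metrics is due
to Farrell and Ontaneda \cite{FO}. Farrell and Gogolev \cite{FG} prove that the
vertical sphere bundle of a fiber homotopically trivial negatively curved bundle
is topologically trivial. An analogous statement for vertical tangent bundles is
proved in \cite{BFJ16}, following Ferry and Weinberger \cite{FW}, by viewing
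$\widetilde M\times_\Gamma\widetilde{M'}$ as a bundle over both $M$ and $M'$.
That idea is the starting point of our Lemma \ref{geom}, which can be read as a
smooth, stable counterpart of these results.
\item Lemma \ref{top} is classical in substance. Its first part is a step in the
calculation of Farrell and Hsiang \cite{FH}. Its second part is a form of the
involution argument of Hatcher \cite{Ha} and Burghelea--Lashof \cite{BuL}; see
also \cite{WW}.
\item Broken geodesics are a standard device of Morse theory \cite[\S16]{Mi} and
of the theory of generating functions \cite{Ch}, and Lemma \ref{recede} is the
usual local-to-global argument in a hyperbolic space. The ingredient we believe
to be new is the family (\ref{F}), with the estimate of Lemma \ref{compact}.
\end{enumerate}

Section \ref{outline} deduces Theorem \ref{main} from a topological lemma and a
geometric one. They are proved in Sections \ref{prooftop} and \ref{proofgeom}
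respectively.

\section{Background and notation}\label{background}

A \textit{smooth bundle} is a fiber bundle whose structure group is the
diffeomorphism group of the fiber. Maps, functions and metrics on smooth bundles
are understood to be smooth on each fiber, with all fiberwise derivatives
continuous on the total space. The vertical tangent bundle of $E$ is $T^vE$. For
a manifold $Q$ with boundary, $\Diff(Q)$ carries no boundary condition. Note
that $\pi_i\Diff_0(M)=\pi_i\Diff(M)$ for $i>0$.

\subsection{Concordances}\label{conc}
Put $I=[-1,1]$. The concordance group $\calC(Q)$ consists of the diffeomorphisms
of $Q\times I$ that are the identity near
$Q\times\{-1\}\cup\partial Q\times I$. Restriction to $M\times\{1\}$ induces
\[
\partial:\pi_i\calC(M)\to\pi_i\Diff(M).
\]
The stabilization map $\calC(Q)\to\calC(Q\times I)$ takes the product with
$\id_I$ and bends the corners so as to restore the boundary condition.

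\begin{theorem*}[Igusa \cite{Ig}]
For a compact smooth manifold $Q$, stabilization is $q$-connected if
$\dim Q\geq\max\{2q+7,3q+4\}$.
\end{theorem*}

We use stabilization in its unbent form. Without changing weak homotopy types,
we require diffeomorphisms of $M\times I$ to be products on the collars
$|t|\geq\frac12$. Round the corners of $I\times D^{N-1}$ inside these collars to
obtain a convex body invariant under $\On(1)\times\On(N-1)$, and identify it
equivariantly with $D^N$. Then $H\mapsto H\times\id_{D^{N-1}}$ induces a
homomorphism
\[
e:\pi_i\Diff(M\times I)\to\pi_i\Diff(M\times D^N).
\]
Let $D_-\subset S^{N-1}$ be the $(N-1)$-disc corresponding to the face $t=-1$,
and let $\calC_N\subset\Diff(M\times D^N)$ be the subgroup fixing $M\times D_-$
pointwise. Bending corners gives a weak equivalence
$\calC_N\simeq\calC(M\times D^{N-1})$, under which the map
$\calC(M)\to\calC_N$, $H\mapsto H\times\id$, is the $(N-1)$-fold stabilization.

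\subsection{Block diffeomorphisms}
Let $\bDiff(M)$ be the block diffeomorphism group of $M$.

\begin{theorem*}[Hatcher {\cite[\S2]{Ha}}]
There is a first quadrant spectral sequence
\[
E^1_{pq}=\pi_q\calC(M\times I^p)\Longrightarrow
\pi_{p+q+1}\bigl(\bDiff(M)/\Diff(M)\bigr).
\]
Its edge map, followed by the boundary map to $\pi_q\Diff(M)$, is $\partial$ up
to sign. If all the stabilization maps starting from $\calC(M)$ are isomorphisms
on $\pi_q$, then $E^2_{pq}=H_p(\Z/2;\pi_q\calC(M))$ for an action of $\Z/2$ on
$\pi_q\calC(M)$.
\end{theorem*}

\begin{theorem*}[Bartels--L\"uck \cite{BaL}]
Let $M$ be closed and aspherical, with $\dim M\geq5$ and $\pi_1M$ hyperbolic.
A homotopy equivalence from a compact manifold to $M\times D^j$ that restricts
to a homeomorphism of the boundaries is homotopic to a homeomorphism relative to
the boundary.
\end{theorem*}

This relative form follows from \cite[Theorem B]{BaL} by the surgery exact
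sequence, as does the case $j=0$. We also recall that a smoothing of the
boundary of a compact manifold of dimension at least $6$ has finitely many
extensions up to concordance \cite[Essays IV, V]{KS}, \cite{KM}.

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

\begin{lemma}\label{top}
Let $M$ be a closed aspherical smooth $n$-manifold with $\pi_1M$ hyperbolic, let
$i\geq2$, and assume $n\geq\max\{2i+9,3i+7\}$.
\begin{enumerate}
\item The cokernel of $\partial:\pi_i\calC(M)\to\pi_i\Diff(M)$ is a torsion
group.
\item If $\phi$ is in the image of $\partial$ and $\phi\times\id_{D^N}=0$ in
$\pi_i\Diff(M\times D^N)$ for some $N$, then $2\phi=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{geom}
Let $(M,g)$ be closed and without conjugate points, with $\pi_1M$ hyperbolic.
Let $E\to B$ be a smooth $M$-bundle over a sphere, with fiberwise metrics
without conjugate points. Suppose there is a fiber homotopy equivalence
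$k:E\to M\times B$ such that $T^vE$ is stably isomorphic to $k^*TM$. Then
$E\times D^N\to B$ is a trivial smooth bundle for some $N$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{main} assuming Lemmas \ref{top} and \ref{geom}}]
The manifold $M$ is aspherical, and $i,n$ satisfy the inequalities of Lemma
\ref{top}. Let $\phi\in\pi_i\Diff(M)$ be such that $\Phi^g_*\phi$ has finite
order. We must show that $\phi$ has finite order. By Lemma \ref{top}(1) we may
replace $\phi$ by a nonzero multiple and assume that $\Phi^g_*\phi=0$ and
$\phi=\partial[H]$ for some $H:S^i\to\calC(M)$. Put
$f_z=H_z|_{M\times\{1\}}$.

Clutching with $f$ gives a bundle $E\to B=S^{i+1}$. The family $(f_z)_*g$
extends to a map $D^{i+1}\to\metnc(M)$. Using this extension over one
hemisphere and $g$ over the other, we obtain fiberwise metrics without conjugate
points on $E$.

Clutching with $H$ gives an $(M\times I)$-bundle $W\to B$ with fiberwise
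boundary $(M\times B)\sqcup E$. The inclusions of both parts are fiber homotopy
equivalences, and $T^vW$ restricts on them to $TM\oplus\R$ and
$T^vE\oplus\R$. So Lemma \ref{geom} applies and gives
$\phi\times\id_{D^N}=0$. By Lemma \ref{top}(2), $2\phi=0$.
\end{proof}

\section{Proof of Lemma \ref{top}}\label{prooftop}

By Igusa's theorem, all the stabilization maps starting from $\calC(M)$ are
$(i+1)$-connected, hence isomorphisms on $\pi_q$ for $q\leq i$. Since $M$ is
aspherical, its space $G(M)$ of self-homotopy equivalences has $\pi_qG(M)=0$ for
$q\geq2$.

\begin{proof}[\textbf{Proof of Lemma \ref{top}(1)}]
As $\pi_iG(M)=0$, the group $\pi_i\bDiff(M)$ is a quotient of
$\pi_{i+1}(G(M)/\bDiff(M))$, the smooth simple structure set of
$M\times D^{i+1}$ relative to the boundary. By the theorem of Bartels and
L\"uck, each element of this set comes from a smoothing of $M\times D^{i+1}$
relative to the boundary. Thus $\pi_i\bDiff(M)$ is finite, and
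\[
\pi_{i+1}\bigl(\bDiff(M)/\Diff(M)\bigr)\to\pi_i\Diff(M)
\]
has finite cokernel. In Hatcher's spectral sequence, $E^2_{pq}$ is annihilated
by $2$ when $p>0$ and $q\leq i$. So the edge map from $\pi_i\calC(M)$ to the
group on the left has torsion cokernel. The composite of the two maps is
$\pm\partial$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{top}(2)}]
We may take $N$ as large as we like. We first check that $e$ is injective on
$\pi_i\calC(M)$. We have $\pi_i\calC(M)\cong\pi_i\calC_N$ and a fibration
\[
\calC_N\to\Diff(M\times D^N)\to\Emb(M\times D_-,M\times S^{N-1}),
\]
so it suffices that the second map be onto on $\pi_{i+1}$. For large $N$,
general position gives
\[
\pi_{i+1}\Emb(M,M\times S^{N-1})=\pi_{i+1}\Map(M,M\times S^{N-1})
=\pi_{i+1}G(M)=0 .
\]
Restrict embeddings to the center of $D_-$. By uniqueness of tubular
neighborhoods, every class in $\pi_{i+1}\Emb(M\times D_-,M\times S^{N-1})$ is
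then represented by a family of maps $M\to\On(N-1)$, acting by rotation of
$D_-$. These rotations extend to $D^N$, which proves the surjectivity.

Now let $\phi=[f]=\partial[H]$ with $f_z=H_z|_{M\times\{1\}}$, and let $r$ be
the reflection of $I$. The concordances
$\overline H_z=(f_z^{-1}\times\id_I)\circ rH_zr$ satisfy
$\partial[\overline H]=-\phi$. Let $r'$ be a reflection of $D^{N-1}$. The
reflections $r$ and $r'$ of $D^N$ are joined by a path in $\On(N)$, and $r'$
commutes with $H_z\times\id$. Therefore $e[rHr]=e[H]$, and
\[
e[\overline H]=e[rHr]-\phi\times\id_{D^N}=e[H].
\]
By injectivity $[\overline H]=[H]$ in $\pi_i\calC(M)$. Applying $\partial$ gives
$-\phi=\phi$.
\end{proof}

\section{Proof of Lemma \ref{geom}}\label{proofgeom}

Let $h$ be a fiber homotopy inverse of $k$; by approximation, both may be taken
smooth on the fibers. Put $\Gamma=\pi_1M$ and $X=\widetilde M$. Pulling back the
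covering $X\times B$ along $k$ gives a bundle whose fiber $Y=Y_z$ over $z\in B$
is the universal cover of $E_z$. We lift the metrics, and we lift $h,k$ to
$\Gamma$-equivariant maps
\[
h:X\to Y,\qquad k:Y\to X .
\]
We omit $z$ from the notation. Since $E$ and $M\times B$ are compact, all the
constants below can be chosen independently of $z$.

The maps $h,k$ are Lipschitz, and $hk$, $kh$ move points a bounded distance. So
they are quasi-isometries, and $X$ and $Y$ are hyperbolic
\cite[III.H.1.9, 1.22]{BH}: for some $\delta\geq0$, the Gromov products
$(p|q)_o=\frac12(d(p,o)+d(q,o)-d(p,q))$ in both spaces satisfy
\begin{equation}\label{delta}
(p|q)_o\geq\min\{(p|w)_o,(w|q)_o\}-\delta .
\end{equation}
As there are no conjugate points, the exponential maps of $X$ and $Y$ are
diffeomorphisms. Thus all geodesics minimize, the segment $[p,q]$ is unique and
depends smoothly on $(p,q)$, and $d^2$ is smooth. Define smooth
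$\Gamma$-invariant functions on $X\times Y$ by
\[
\rho_1(x,y)=\sqrt{1+d(x,ky)^2},\qquad
\rho_2(x,y)=\sqrt{1+d(hx,y)^2},\qquad \rho=\rho_1+\rho_2 .
\]
Let $L\geq1$ be a Lipschitz constant for $h$ and $k$, and for
$\rho_1,\rho_2,\rho$ in each variable. The situation is symmetric under
exchanging $(X,h,\rho_1)$ with $(Y,k,\rho_2)$, and we always choose constants
that serve for both.

\subsection{Receding segments}
An oriented segment $[y_-,y]$ in $Y$ \textit{recedes from} $x\in X$ if
$(hx|y_-)_y>2\delta$.

\begin{lemma}\label{recede}
There are $T\geq1$ and $\theta>0$ with the following property. Suppose that
$[y_-,y]$ recedes from $x$, that $d(y,y_+)\geq T$, and that the broken geodesic
$y_-,y,y_+$ turns by an angle at most $\theta$ at $y$. Then $[y,y_+]$ recedes
from $x$, and
\[
\rho(x,y_+)-\rho(x,y)\geq\tfrac12\,d(y,y_+).
\]
\end{lemma}

\begin{proof}
Given $T>4\delta+1$, choose $\theta$ by compactness so that unit speed geodesics
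leaving a point at an angle at most $\theta$ are within distance $1$ at time
$T$. Prolong $[y_-,y]$ by length $T$ to a point $w$. Then $(y_-|w)_y=0$ and
$(y_+|w)_y\geq T-\frac12$. Two applications of (\ref{delta}) give
\[
0\geq\min\{(y_-|hx)_y,\ (hx|y_+)_y,\ (y_+|w)_y\}-2\delta .
\]
The first and third entries exceed $2\delta$, so $(hx|y_+)_y\leq2\delta$. Hence
$(hx|y)_{y_+}=d(y,y_+)-(hx|y_+)_y>2\delta$, which is the first assertion.

The bound $(hx|y_+)_y\leq2\delta$ also puts $y$ within bounded distance of
$[hx,y_+]$. By stability of quasi-geodesics \cite[III.H.1.7]{BH}, $ky$ is within
bounded distance of $[x,ky_+]$. So there is a constant $C_0$, independent of
$T$, with
\[
\rho_2(x,y_+)-\rho_2(x,y)\geq d(y,y_+)-C_0,\qquad
\rho_1(x,y_+)-\rho_1(x,y)\geq-C_0 .
\]
It remains to take $T\geq4C_0$.
\end{proof}

\subsection{A family of functions}
Set
\[
A=3T,\qquad K=4AL,\qquad \Lambda=A+K(L+1)+1 .
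\]
For a smooth $L$-Lipschitz function $V$ on $Y$, let $\overline V(y,y')$ be its
mean over $[y,y']$; this is a smooth function on $Y\times Y$. By compactness,
the points of a segment of length at most $\Lambda$ have uniformly bounded
derivatives with respect to its endpoints. So there is $C\geq L$, independent of
$V$, that bounds both partial gradients of $\overline V$ wherever
$d(y,y')\leq\Lambda$. Fix an integer $m$ so large that
\begin{equation}\label{m}
C^2K/m\leq\tfrac14,\qquad 4CK/m\leq\theta .
\end{equation}

Let $P\to B$ be the smooth bundle with fibers
$(X^{m+1}\times Y^{m+1})/\Gamma$. We regard $(x_0,\dots,x_m)$ and
$(y_0,\dots,y_m)$ as broken geodesics $\alpha:[0,m]\to X$ and
$\beta:[0,m]\to Y$, with $\alpha(j)=x_j$ and $\beta(j)=y_j$. Let
$J\subset[0,1]^2$ be the arc $\max\{a,b\}=1$, which runs from $(0,1)$ through
$(1,1)$ to $(1,0)$. For $(a,b)\in J$ define $F_{a,b}:P\to\R$ by
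\begin{equation}\label{F}
\begin{split}
F_{a,b}={}&\frac12\sum_{j=0}^{m-1}
\bigl(d(x_j,x_{j+1})^2+d(y_j,y_{j+1})^2\bigr)
+aA\,\rho_1(x_0,y_m)+bA\,\rho_2(x_m,y_0)\\
&+\frac{abK}{m^2}\int_0^m\!\!\int_0^m\rho(\alpha(s),\beta(t))\,ds\,dt .
\end{split}
\end{equation}
All terms are nonnegative and one of $a,b$ equals $1$, so $F$ is proper on
$P\times J$.

\begin{lemma}\label{compact}
The fiberwise critical points of all the $F_{a,b}$, $(a,b)\in J$, lie in one
compact subset of $P$.
\end{lemma}

The idea, for $b=1$, is the following. If $\beta$ is far from $\alpha$, then the
term with $\rho_2$ launches $\beta$ away from $\alpha$ and the double integral
accelerates it. It arrives at $y_m$ with more momentum than the term with
$\rho_1$ can balance.

\begin{proof}
Fix a critical point $(\alpha,\beta)$. Put $\eps=abK/m$ and
$V(y)=\frac1m\int_0^m\rho(\alpha(s),y)\,ds$, an $L$-Lipschitz function. Let
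$U=\frac12d^2+\eps\overline V$. As a function of $\beta$, and up to a constant,
$F_{a,b}$ is
\[
bA\,\rho_2(x_m,y_0)+\sum_{j=0}^{m-1}U(y_j,y_{j+1})+aA\,\rho_1(x_0,y_m).
\]
Define momenta $p_j\in T_{y_j}Y$ by $p_0=bA\,\nabla_y\rho_2(x_m,y_0)$ and
$p_{j+1}=\nabla_2U(y_j,y_{j+1})$. Then $|p_0|\leq A$, and criticality in
$y_0,\dots,y_m$ gives
\begin{equation}\label{crit}
p_j=-\nabla_1U(y_j,y_{j+1})\quad(0\leq j<m),\qquad |p_m|\leq aAL .
\end{equation}

\textit{Step 1: one edge.} Let $\ell_j=d(y_j,y_{j+1})$. If $\ell_j>0$, let $u_j$
and $u_j'$ be the unit tangents of $[y_j,y_{j+1}]$ at its initial and final
points. Sliding each endpoint along the segment gives
\begin{equation}\label{slide}
\langle p_j,u_j\rangle=\ell_j-\eps\,\frac{\overline V-V(y_j)}{\ell_j},\qquad
\langle p_{j+1},u'_j\rangle=\ell_j+\eps\,\frac{V(y_{j+1})-\overline V}{\ell_j},
\end{equation}
where $\overline V=\overline V(y_j,y_{j+1})$. In particular
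$\ell_j\leq|p_j|+\eps L\leq|p_j|+1$. If $\ell_j\leq\Lambda$, then by the choice
of $C$ and (\ref{m}),
\begin{equation}\label{close}
|p_j-\ell_ju_j|\leq C\eps\leq\tfrac14,\qquad
|p_{j+1}-\ell_ju_j'|\leq C\eps\leq\tfrac14 ,
\end{equation}
where $\ell_ju_j$ and $\ell_ju_j'$ are read as $0$ when $\ell_j=0$.

Suppose $1\leq\ell_j\leq\Lambda$. Then each of $p_j,p_{j+1}$ has component at
least $\frac12$ along the edge and at most $C\eps$ normal to it. So each makes
an angle at most $2C\eps\leq\theta/2$ with the edge, and its norm exceeds its
tangential component by at most $C^2\eps^2\leq\eps/4$. Subtracting the equations
(\ref{slide}), we obtain
\begin{equation}\label{gain}
\left|\,|p_{j+1}|-|p_j|-\eps\,\frac{V(y_{j+1})-V(y_j)}{\ell_j}\right|
\leq\frac{\eps}{4}.
\end{equation}

\textit{Step 2: all edges have length at most $\Lambda$.} We show by induction
that $|p_j|\leq A+j\eps(L+1)$. This holds for $j=0$. If it holds for some $j<m$,
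then $\ell_j\leq|p_j|+1\leq\Lambda$, because $m\eps\leq K$. If $\ell_j<1$, then
$|p_{j+1}|<2\leq A$ by (\ref{close}). Otherwise
$|p_{j+1}|\leq|p_j|+\eps(L+1)$ by (\ref{gain}). This completes the induction and
bounds the edges of $\beta$. By symmetry the same bound holds for $\alpha$.

\textit{Step 3: $\alpha$ and $\beta$ are at bounded distance.} By symmetry we
may assume $b=1$. We claim that
\[
d(hx_m,y_0)\leq Lm\Lambda+2\delta+1 .
\]
Together with Step 2, this proves the lemma. Suppose the claim fails, and put
$y_{-1}=hx_m$. For every point $x$ of $\alpha$,
\[
(hx|y_{-1})_{y_0}\geq d(y_{-1},y_0)-d(hx,hx_m)>2\delta ,
\]
so $[y_{-1},y_0]$ recedes from $x$. The vector $p_0$ points in the direction of
this segment, and $|p_0|\geq A/\sqrt2\geq2T$. Thus the following holds for
$j=0$:
\begin{quote}
$|p_j|\geq2T+j\eps/4$, and $[y_{j-1},y_j]$ recedes from every point of $\alpha$
and makes an angle at most $\theta/2$ with $p_j$.
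\end{quote}
Assume it for some $j<m$. By (\ref{close}), $\ell_j\geq T$. By Step 1, the edge
$[y_j,y_{j+1}]$ makes angles at most $\theta/2$ with $p_j$ and $p_{j+1}$, so the
turning angle at $y_j$ is at most $\theta$. By Lemma \ref{recede}, this edge
recedes from every point of $\alpha$, and averaging over $\alpha$ gives
$V(y_{j+1})-V(y_j)\geq\ell_j/2$. Then $|p_{j+1}|\geq|p_j|+\eps/4$ by
(\ref{gain}), and the statement holds for $j+1$. Finally
\[
|p_m|>m\eps/4=aK/4=aAL ,
\]
contradicting (\ref{crit}).
\end{proof}

\subsection{The sublevel sets}
\begin{proof}[\textbf{Proof of Lemma \ref{geom}}]
Choose a Euclidean vector bundle $\nu$ over $M$, of rank greater than
$\dim(M\times B)$, such that $TM^{\oplus(2m+1)}\oplus\nu$ is trivial, and give
it a metric connection. Let $\widehat P$ be the total space of its pull-back
along the map $P\to M$ given by $x_m$. Put
$\widehat F_{a,b}=F_{a,b}+|v|^2$, where $v$ is the vector in $\nu$. This family
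is proper on $\widehat P\times J$ and has the same fiberwise critical points as
$F$. By Lemma \ref{compact}, some number $R$ exceeds all its fiberwise critical
values.

On each of the two segments of $J$, integrate the time-dependent fiberwise
vector field
$-(\partial_t\widehat F)\,\nabla\widehat F/|\nabla\widehat F|^2$, cut off
outside a small compact neighborhood of $\{\widehat F=R\}$. Here $t$ is the
parameter on the segment, and the gradient is taken in any fiberwise metric. The
flow carries the sublevel sets at height $R$ onto one another, so it gives a
fiberwise diffeomorphism over $B$
\begin{equation}\label{iso}
\{\widehat F_{0,1}\leq R\}\cong\{\widehat F_{1,0}\leq R\}.
\end{equation}

We identify the left side. A pair $(\alpha,\beta)$ is the same as a point $x_m$
together with two broken geodesics, $x_m,x_{m-1},\dots,x_0$ in $X$ and
$hx_m,y_0,\dots,y_m$ in $Y$. Parametrize each edge by $[0,1]$, and parallel
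transport its initial velocity back along the broken geodesic to $x_m$,
respectively $hx_m$. Since the exponential maps are diffeomorphisms, this
identifies $\widehat P$ with the total space of the vector bundle
\[
TM^{\oplus m}\oplus h^*(T^vE)^{\oplus(m+1)}\oplus\nu
\quad\text{over } M\times B .
\]
Let $w_0$ be the vector of the edge $[hx_m,y_0]$, and $w_1,\dots,w_{2m}$ those
of the other edges. In these coordinates
\[
\widehat F_{0,1}=A\sqrt{1+|w_0|^2}+\tfrac12\sum_{j=1}^{2m}|w_j|^2+|v|^2 .
\]
This function equals $A<R$ on the zero section and has positive radial
derivative elsewhere. So the left side of (\ref{iso}) is the disc bundle of this
vector bundle.

Starting from $y_m$ instead, and transporting $v$ back along
$ky_m,x_0,\dots,x_m$, we find in the same way that the right side of (\ref{iso})
is the disc bundle of
\[
(T^vE)^{\oplus m}\oplus k^*\bigl(TM^{\oplus(m+1)}\oplus\nu\bigr)
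\quad\text{over } E .
\]
The two vector bundles have the same rank $N$. They are stably trivial, by the
hypothesis on $T^vE$ and the choice of $\nu$, and hence trivial, because $N$
exceeds the dimension of their bases. Thus (\ref{iso}) is an isomorphism
$M\times B\times D^N\cong E\times D^N$ of smooth bundles over $B$.
\end{proof}

{\footnotesize
\begin{thebibliography}{CKW21}

\bibitem[BL12]{BaL} A. Bartels and W. L\"uck. The Borel conjecture for
hyperbolic and CAT(0)-groups. \textit{Ann. of Math.} 175 (2012), 631--689.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger. \textit{Metric spaces of
non-positive curvature}. Springer, 1999.

\bibitem[BL82]{BuL} D. Burghelea and R. Lashof. Geometric transfer and the
homotopy type of the automorphism groups of a manifold. \textit{Trans. Amer.
Math. Soc.} 269 (1982), 1--38.

\bibitem[BFJ16]{BFJ16} M. Bustamante, F. T. Farrell and Y. Jiang. Rigidity and
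characteristic classes of smooth bundles with nonpositively curved fibers.
\textit{J. Topol.} 9 (2016), 934--956.

\bibitem[BFJ17]{BFJ17} M. Bustamante, F. T. Farrell and Y. Jiang. Negatively
curved bundles in the Igusa stable range. arXiv:1711.11315.

\bibitem[Cha84]{Ch} M. Chaperon. Une id\'ee du type ``g\'eod\'esiques
bris\'ees'' pour les syst\`emes hamiltoniens. \textit{C. R. Acad. Sci. Paris}
298 (1984), 293--296.

\bibitem[CKW21]{CKW} V. Climenhaga, G. Knieper and K. War. Uniqueness of the
measure of maximal entropy for geodesic flows on certain manifolds without
conjugate points. \textit{Adv. Math.} 376 (2021). arXiv:1903.09831.

\bibitem[FG16]{FG} F. T. Farrell and A. Gogolev. On bundles that admit fiberwise
hyperbolic dynamics. \textit{Math. Ann.} 364 (2016), 401--438.

\bibitem[FH78]{FH} F. T. Farrell and W. C. Hsiang. On the rational homotopy
groups of the diffeomorphism groups of discs, spheres and aspherical manifolds.
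\textit{Proc. Sympos. Pure Math.} 32, Part 1 (1978), 325--337.

\bibitem[FO10]{FO} F. T. Farrell and P. Ontaneda. Teichm\"uller spaces and
negatively curved fiber bundles. \textit{Geom. Funct. Anal.} 20 (2010),
1397--1430.

\bibitem[FW91]{FW} S. Ferry and S. Weinberger. Curvature, tangentiality, and
controlled topology. \textit{Invent. Math.} 105 (1991), 401--414.

\bibitem[Hat78]{Ha} A. E. Hatcher. Concordance spaces, higher simple-homotopy
theory, and applications. \textit{Proc. Sympos. Pure Math.} 32, Part 1 (1978),
3--21.

\bibitem[Igu88]{Ig} K. Igusa. The stability theorem for smooth pseudoisotopies.
\textit{$K$-Theory} 2 (1988), 1--355.

\bibitem[KM63]{KM} M. Kervaire and J. Milnor. Groups of homotopy spheres: I.
\textit{Ann. of Math.} 77 (1963), 504--537.

\bibitem[KS77]{KS} R. Kirby and L. Siebenmann. \textit{Foundational essays on
topological manifolds, smoothings, and triangulations}. Princeton University
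Press, 1977.

\bibitem[Mil63]{Mi} J. Milnor. \textit{Morse theory}. Princeton University
Press, 1963.

\bibitem[WW88]{WW} M. Weiss and B. Williams. Automorphisms of manifolds and
algebraic $K$-theory: I. \textit{$K$-Theory} 1 (1988), 575--626.

\end{thebibliography}}

\end{document}
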